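\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hi}{Hilb}
\DeclareMathOperator{\GradAlg}{GradAlg}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Def}{Def}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\PP}{\mathbb{P}}
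\newcommand{\VV}{\mathbb{V}}

\begin{document}

\title[The Hilbert scheme at determinantal schemes]{A short proof of Kleppe's theorem on the Hilbert scheme at determinantal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=\Proj(A)\subset\PP^n$ be a good determinantal scheme and let $M$ be the cokernel of its matrix. Kleppe showed that if $\Ext^1_A(M,M)$ and $\Ext^2_A(M,M)$ vanish in degree zero, then $M$ and $A$ have the same graded deformations and, for $\dim X\ge1$, the Hilbert scheme is smooth at $(X)$ of an explicit dimension. He also proved this vanishing under depth conditions. We give a short proof of these results. The vanishing follows, by induction on hypersurface sections, from the fact that $M$ is a faithful $A$-module. The comparison of deformations then needs only tangent spaces. The proof works in every characteristic and lowers the depth conditions by one. It also removes the extra assumptions on the degrees of the entries from the known solutions of the conjectures of Kleppe and Mir\'o-Roig.
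\end{abstract}

\maketitle

\section{Introduction}

Many familiar projective schemes, such as rational normal scrolls and arithmetically Cohen--Macaulay schemes of codimension two, are defined by the maximal minors of a homogeneous matrix. Varying the matrix deforms the scheme, and one would like to know whether all deformations arise in this way. In codimension two this was settled by Ellingsrud \cite{El}. Higher codimensions were studied in \cite{KMMNP}, \cite{KM05}, \cite{KM11} and \cite{K11}, and the general theorem is due to Kleppe \cite{K}. In this paper we give a short proof of it.

Fix $t\ge2$, $n\ge c\ge2$, and integers $a_0\le\dots\le a_{t+c-2}$ and $b_1\le\dots\le b_t$. Let $\cA$ be a $t\times(t+c-1)$ matrix of forms of degrees $a_j-b_i$ in $R=k[x_0,\dots,x_n]$. Let $I$ and $J$ be the ideals of its minors of size $t$ and $t-1$, and put $A=R/I$ and $M=\coker\cA$. The scheme $X=\Proj(A)$ is \emph{good determinantal} if $\hgt I=c<\hgt J$. These schemes form an irreducible locus $W=W(\underline b;\underline a)$ in the Hilbert scheme. Throughout we assume
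\begin{equation}\label{nonempty}
a_{i-1}\ge b_i\ \text{ for all } i,\qquad a_{i-1}>b_i\ \text{ for some } i,
\end{equation}
which is the criterion for $W\ne\emptyset$ given in \cite[(2.2)]{K}.

Kleppe's theorem \cite[Thms.~5.2, 5.5, 5.8]{K} says the following. If ${}_0\!\Ext^1_A(M,M)=0$, then the graded deformations of $M$ correspond bijectively to the determinantal deformations of $A$, and
\[
\dim W=\lambda:=\lambda_c+K_3+\dots+K_c ,
\]
where the summands are recalled in \eqref{lambda} and \eqref{Ki}. If also ${}_0\!\Ext^2_A(M,M)=0$, then these are all the graded deformations of $A$, and for $\dim X\ge1$ the Hilbert scheme is smooth of dimension $\lambda$ at $(X)$. Finally, for $i=1,2$, the module $\Ext^i_A(M,M)$ vanishes if $\depth_JA\ge i+2$, or if $\dim X\ge i$ and deleting some column of $\cA$ gives a local complete intersection.

We prove all this in Theorems~\ref{vanishing} and \ref{main}, with the two last conditions replaced by the single weaker condition $\depth_JA\ge i+1$. We deduce that $\dim W=\lambda$ if $n-c\ge1$, and that $\overline W$ is a generically smooth component of the Hilbert scheme if $n-c\ge2$ (Corollary~\ref{conj}). These statements contain the conjectures of \cite{KM11} for schemes of positive dimension. In \cite{K} they are proved for $a_{i-2}\ge b_i$ and for $a_{i-\min(3,t)}\ge b_i$ respectively; here \eqref{nonempty} suffices.

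One clause of the theorem needs a correction. In \cite{K} the assertion that every deformation of $X$ comes from deforming $\cA$ is made over all local rings essentially of finite type. In that generality it is false. We prove it over artinian, and more generally henselian, local rings, and give a counterexample in Remark~\ref{hensel}.

The main point of our method is that $M$ is a faithful $A$-module with no assumption on $J$, and over any Cohen--Macaulay ring in place of $R$. This is a result of Buchsbaum and Eisenbud \cite{BE}, and we include its two-line proof. We regard it as the case $d=0$ of a statement whose case $d=1$ is $\End_A(M)=A$ and whose later cases give $\Ext_A^{d-1}(M,M)=0$. One passes from each case to the next by cutting with an element of $J$. After that we choose a linear slice to the orbit of $\cA$ under row and column operations, and compute the tangent map from this slice to the Hilbert scheme.

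We know of two earlier approaches. In \cite{K} the vanishing needed for curves and surfaces (Thm.~4.5) is proved by deleting a column. That argument uses a theorem of Herzog, duality and local cohomology on the resulting ring, and a spectral sequence leading back to $A$. The deformation functors are compared by means of hulls and Schlessinger's theorem. The equality $\End_A(M)=A$, the bound $\dim W\le\lambda$ and the evaluation of $\sum K_i$ are quoted from \cite{KM05}, and the corollaries rest on Chang's Bertini theorem. This approach is developed further in \cite{K18}; see also \cite{KM23}. Independently, Faenzi and Fania \cite{FF} proved Corollary~\ref{conj} for $a_{i-2}\ge b_i$. They treat a general $X$ through a complete intersection in a projective bundle, using Koszul complexes, the Leray spectral sequence and the class group of $X$. In the proof below, the only substantial fact about determinantal ideals that we quote is the exactness of the Eagon--Northcott and Buchsbaum--Rim complexes.

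Several ingredients are taken from earlier work. The plan of comparing $X$ with $M$, and the use of the sequences \eqref{five} and \eqref{four}, are Kleppe's. The unobstructedness of $M$ and the role of \eqref{five} in deformation theory go back to Ile \cite{I01}, \cite{I04}. The orbit count in Proposition~\ref{orbit} follows \cite{KMMNP} and \cite{KM05}, and Lemma~\ref{binom} is a calculation outlined in \cite[\S3]{FF}. Reduction modulo a regular element is of course a standard device. Modules that stay faithful under such reductions are studied in \cite{BrV} and \cite{GKL}, and the faithfulness of $M$ for artinian $A$ is used in \cite[\S3]{K18} for another purpose. What appears to be new is the derivation of Theorem~\ref{vanishing} from faithfulness, and the weaker hypotheses that result.

\vskip 2mm
{\bf Notation:} The field $k$ is algebraically closed, of any characteristic. For a graded module $N$ we write $H_N$ for its Hilbert function, and a left subscript $0$ denotes the part of degree zero. An artinian ring means an artinian local $k$-algebra $T$ with residue field $k$, and $R_T=R\otimes_kT$.

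If $n>c$, then $\cH$ denotes the Hilbert scheme $\Hi^p(\PP^n)$. If $n=c$, it denotes the scheme $\GradAlg(H_A)$ of graded quotients of $R$ of positive depth with Hilbert function $H_A$, cf.\ \cite{HS}. In both cases $\widehat\cO_{\cH,(X)}$ pro-represents the functor $\Def_{A/R}$ of graded $T$-flat quotients of $R_T$ lifting $A$, whose tangent space is ${}_0\!\Hom_R(I,A)$. For $n=c$ this holds by definition. For $n>c$ it is the standard comparison of \cite{El}, valid for any graded quotient of depth at least $2$.

\section{Background}

We identify the matrix $\cA$ with the graded map
\[
\cA:\ G=\bigoplus_{j=0}^{t+c-2}R(-a_j)\longrightarrow F=\bigoplus_{i=1}^tR(-b_i).
\]
Note that $I\subset J$ and that $IM=0$ by Cramer's rule. Suppose that $M$ has \emph{maximal grade}, i.e.\ that $\hgt I=c$. The following facts hold when $R$ is any graded Cohen--Macaulay quotient of a polynomial ring; see \cite[\S A2.6]{Ei} or \cite[\S2.C]{BV} for the complexes.

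\begin{itemize}
\item[(a)] The Eagon--Northcott complex is a free resolution of $A$ of length $c$. The Buchsbaum--Rim complex is a free resolution
\begin{equation}\label{BR}
0\to P_{c-2}\to\dots\to P_0\to G\xrightarrow{\ \cA\ }F\to M\to0,
\end{equation}
where $P_s=\wedge^{t+1+s}G\otimes(S_sF)^*\otimes\wedge^tF^*$ and the entries of $P_0\to G$ lie in $I$. Hence $A$ is Cohen--Macaulay and $M$ is a maximal Cohen--Macaulay $A$-module. In particular $\depth_JA=\hgt J-c$, which we read as $\infty$ if $J=R$.
\item[(b)] Up to twist, the transpose of the last Eagon--Northcott map is the usual presentation $G\otimes S_{c-2}F\to S_{c-1}F$ of $S_{c-1}M$. Since $\Ext^i_R(A,R)=0$ for $i<c$, the dual complex resolves $S_{c-1}M$. Dualizing again gives $\Ext^c_R(S_{c-1}M,R)\simeq A$ up to twist.
\item[(c)] For $x\in J$ the $A_x$-module $M_x$ is invertible. Indeed, where a minor of size $t-1$ is a unit, row and column operations reduce the presentation of $M$ to a single row, whose entries generate $I$.
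\end{itemize}

A \emph{lift} of $\cA$ to a local $k$-algebra $T$ with residue field $k$ is a matrix $\cA_T$ of forms of degrees $a_j-b_i$ in $R_T$ that reduces to $\cA$. The next lemma is well known.

\begin{lemma}\label{flat}
If $T$ is noetherian, then $R_T/I_t(\cA_T)$ and $\coker\cA_T$ are $T$-flat for every lift $\cA_T$. Every graded deformation $M_T$ of $M$ to an artinian ring is the cokernel of a lift.
\end{lemma}

\begin{proof}
In each degree, the Eagon--Northcott and Buchsbaum--Rim complexes of $\cA_T$ are finite complexes of finite free $T$-modules that become acyclic over $k$. Hence they are acyclic with free $H_0$. For the second statement, lift $F\to M$ to $F\otimes_kT\to M_T$. This map is onto by Nakayama's lemma, and by flatness its kernel reduces to $\im\cA$. So the columns of $\cA$ lift to generators of the kernel.
\end{proof}

Let $\VV={}_0\!\Hom_R(G,F)$ be the affine space of all matrices, and let $U\subset\VV$ be the open subset where $\hgt I=c<\hgt J$. By Lemma~\ref{flat} the maximal minors define a morphism
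\[
\pi:U\longrightarrow\cH ,
\]
and $W$ is its image.

Let $\Def_{M/R}$ be the functor of graded deformations of the $R$-module $M$ to artinian rings. Let $\Def_{A\in W}\subset\Def_{A/R}$ consist of the deformations of the form $R_T/I_t(\cA_T)$. By definition its tangent space consists of the first order deformations given by lifts of $\cA$. The Fitting ideal $I_t(\cA_T)$ depends only on $\coker\cA_T$ \cite[Cor.~20.4]{Ei}, so Lemma~\ref{flat} gives
\begin{equation}\label{functors}
\Def_{M/R}\twoheadrightarrow\Def_{A\in W}\subset\Def_{A/R}.
\end{equation}
As in \cite[\S2]{KM23}, we say that \emph{every deformation of $X$ comes from deforming $\cA$} if the inclusion is an equality.

We also need the five-term exact sequence of the change of rings $R\to A$ \cite[XVI.5]{CE}. Since $\Tor_1^R(A,M)=I\otimes_RM$, it reads
\begin{multline}\label{five}
0\to\Ext^1_A(M,M)\to\Ext^1_R(M,M)\to\Hom_R(I,\End_A(M))\\
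\to\Ext^2_A(M,M)\to\Ext^2_R(M,M).
\end{multline}

Finally we recall the summands of $\lambda$. Put $\rho(v)=\dim R_v$, which is $\binom{v+n}{n}$ for $v\ge0$ and zero otherwise, and put $\ell_i=\sum_{j=0}^{t+i-2}a_j-\sum_{j=1}^tb_j$. Then
\begin{equation}\label{lambda}
\lambda_c=\sum_{i,j}\rho(a_j-b_i)+\sum_{i,j}\rho(b_i-a_j)-\sum_{i,j}\rho(a_i-a_j)-\sum_{i,j}\rho(b_i-b_j)+1,
\end{equation}
and for $0\le i\le c-3$,
\begin{equation}\label{Ki}
K_{i+3}=\sum(-1)^s\rho(2a_{t+i+1}-\ell_{i+3}+a_{i_1}+\dots+a_{i_r}+b_{j_1}+\dots+b_{j_s}).
\end{equation}
The last sum is over $r,s\ge0$ with $r+s=i$, over $0\le i_1<\dots<i_r\le t+i$, and over $1\le j_1\le\dots\le j_s\le t$.

\section{Self-extensions of modules of maximal grade}

In this section $R$ is any graded Cohen--Macaulay quotient of a polynomial ring. The induction requires this generality.

\begin{theorem}\label{vanishing}
Let $M$ have maximal grade $c\ge2$ and suppose $\depth_JA\ge d\ge1$. Then $A\to\End_A(M)$ is an isomorphism, and
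\[
\Ext^i_A(M,M)=0\quad\text{for }\ 1\le i\le d-1.
\]
\end{theorem}

\begin{proof}
Let $L_\bullet\to M$ be a resolution by finite free $A$-modules. Consider the complex
\[
C:\quad 0\to A\to\Hom_A(L_0,M)\to\Hom_A(L_1,M)\to\cdots,
\]
in which $A$ has cohomological degree $-1$ and $1\in A$ goes to the map $L_0\to M$. Then $H^{-1}(C)$ and $H^0(C)$ are the kernel and cokernel of $A\to\End_A(M)$, and $H^i(C)=\Ext^i_A(M,M)$ for $i\ge1$. We show by induction on $d\ge0$, for all $R$ and $\cA$ at once, that
\[
\depth_JA\ge d\quad\Longrightarrow\quad H^i(C)=0\ \text{ for all } i<d.
\]

For $d=0$ the claim is that $\ann_AM=0$. An element of $R$ that kills $M$ also kills $S_{c-1}M$, because $c\ge2$. Hence it kills $\Ext^c_R(S_{c-1}M,R)$, which is $A$ by (b).

Let $d\ge1$. If $J=R$, then $C$ is exact by (c). Otherwise, since $\hgt J>c$, there is a homogeneous $x\in J$ outside the minimal primes of $R$ and of $I$. By (a) it is a non-zerodivisor on $R$, $A$ and $M$. Hence $R/xR$ is Cohen--Macaulay, $M/xM$ has maximal grade over it, and $\depth_JA/xA\ge d-1$. Moreover $L_\bullet/xL_\bullet$ resolves $M/xM$ over $A/xA$. So $C/xC$ is the complex attached to the matrix $\cA$ over $R/xR$. The sequence $0\to C\xrightarrow{x}C\to C/xC\to0$ gives exact sequences
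\[
H^{i-1}(C/xC)\longrightarrow H^i(C)\xrightarrow{\ x\ }H^i(C).
\]
For $i<d$ the first term is zero by induction. Thus $H^i(C)$ embeds in its localization $H^i(C)_x$, which is zero by (c).
\end{proof}

\begin{remark}\label{column}
Let $\cB$ be obtained from $\cA$ by deleting a column, so that $I_{t-1}(\cB)\subset J$. The hypothesis of \cite[Thm.~4.5]{K} is $\hgt I_{t-1}(\cB)\ge c+d$, and that of \cite[Thm.~4.1]{K} is $\depth_JA\ge d+1$. Each implies $\depth_JA\ge d$, so Theorem~\ref{vanishing} contains both results. Likewise, the condition in \cite{K} that deleting a column gives a local complete intersection means that $I_{t-1}(\cB)$ has no zero in $\PP^n$. It implies $\depth_JA\ge\dim X+1$.
\end{remark}

\section{Deformations of the presentation matrix}

We return to $R=k[x_0,\dots,x_n]$ and let $\cA\in U$. We first express $\lambda$ through the Hilbert function of $M$.

\begin{lemma}\label{binom}
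We have $\ \lambda=\sum_jH_M(a_j)-\sum_iH_M(b_i)+1$.
\end{lemma}

\begin{proof}
The generators of $P_s$ in \eqref{BR} are indexed by a set $\Sigma$ of $t+1+s$ columns and by rows $j_1\le\dots\le j_s$. Such a generator has degree
\[
\delta=\sum_{j\in\Sigma}a_j-\sum_{i=1}^tb_i-(b_{j_1}+\dots+b_{j_s}).
\]
Hence $H_M(v)=\sum_i\rho(v-b_i)-\sum_j\rho(v-a_j)+\sum(-1)^s\rho(v-\delta)$, where the last sum is over the generators of all the $P_s$. Insert this in the right hand side of the lemma. The first two sums, together with the term $1$, give $\lambda_c$.

By \eqref{nonempty}, the first $t$ elements of $\Sigma$ contribute more than $\sum b_i$ to $\delta$, and each later element contributes at least $b_t$. Hence $\delta>a_{\max\Sigma}\ge b_t$. So $\rho(v-\delta)=0$ for $v=b_1,\dots,b_t$, and for $v=a_m$ with $m\le\max\Sigma$. The remaining terms have $v=a_{t+i+1}$ and $\Sigma\subset\{0,\dots,t+i\}$, with $0\le i\le c-3$. For a fixed $i$, write $\{i_1,\dots,i_r\}$ for the complement of $\Sigma$ in this set. These terms then become exactly those of \eqref{Ki}.
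\end{proof}

Let $\Gamma$ be the group of pairs $(\alpha,\beta)$ of graded automorphisms of $F$ and $G$. It acts on $U$ by $\cA\mapsto\alpha\cA\beta^{-1}$, and $\pi$ is constant on its orbits. The group $\Gamma$ is open in ${}_0\!\End(F)\oplus{}_0\!\End(G)$, and the differential of the orbit map of $\cA$ is
\[
\mu:\ {}_0\!\End(F)\oplus{}_0\!\End(G)\longrightarrow\VV,\qquad(\alpha,\beta)\mapsto\alpha\cA-\cA\beta .
\]

\begin{proposition}\label{orbit}
For every $\cA\in U$ we have $\coker\mu\simeq{}_0\!\Ext^1_R(M,M)$, and this space has dimension $\lambda$. Moreover $\dim W\le\lambda$.
\end{proposition}

\begin{proof}
Apply $\Hom_R(-,M)$ to \eqref{BR}. The map $P_0\to G$ induces zero, and $\End_A(M)=A$ by Theorem~\ref{vanishing}. We get an exact sequence
\begin{equation}\label{four}
0\to A\to\Hom_R(F,M)\to\Hom_R(G,M)\to\Ext^1_R(M,M)\to0 .
\end{equation}
So ${}_0\!\Ext^1_R(M,M)$ has dimension $\lambda$ by Lemma~\ref{binom}. It equals $\coker\mu$, because ${}_0\!\Hom_R(G,M)=\VV/\cA\cdot{}_0\!\End(G)$ and every map $F\to M$ lifts to an endomorphism of $F$.

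The stabilizer of $\cA$ is a non-empty open subset of $\ker\mu$. Hence every orbit in $U$ has dimension $\dim\VV-\lambda$. The fibres of $\pi$ are unions of orbits, so $\dim W\le\lambda$.
\end{proof}

\section{The Hilbert scheme along the determinantal locus}

We can now prove the main theorem. Put
\[
e=\dim\ker\big({}_0\!\Ext^2_A(M,M)\to{}_0\!\Ext^2_R(M,M)\big).
\]

\begin{theorem}\label{main}
Let $X=\Proj(A)$ be a good determinantal scheme in $W$, of dimension $n-c\ge0$, and suppose ${}_0\!\Ext^1_A(M,M)=0$.

{\rm (i)} We have $\Def_{M/R}\simeq\Def_{A\in W}$. This functor is pro-represented by a power series ring in $\lambda$ variables, and
\[
\dim W=\lambda=\lambda_c+K_3+\dots+K_c .
\]

{\rm (ii)} We have $\dim_{(X)}\cH-\dim W\le e$, with equality if and only if $\cH$ is smooth at $(X)$.

{\rm (iii)} Suppose $e=0$, for instance ${}_0\!\Ext^2_A(M,M)=0$. Then $\Def_{M/R}\simeq\Def_{A/R}$, and every deformation of $X$ comes from deforming $\cA$. Moreover $\cH$ is smooth of dimension $\lambda$ at $(X)$, and $\overline W$ is a generically smooth irreducible component of $\cH$.

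The hypothesis on $\Ext^1$ holds if $\depth_JA\ge2$, and both hypotheses hold if $\depth_JA\ge3$. In particular, if deleting some column of $\cA$ gives a local complete intersection, then {\rm (i)} and {\rm (ii)} hold for $n-c\ge1$, and {\rm (iii)} holds for $n-c\ge2$.
\end{theorem}

\begin{proof}
Choose a linear complement $E$ of $\im\mu$ in $\VV$ and put $Z=(\cA+E)\cap U$. By Proposition~\ref{orbit}, $Z$ is smooth and irreducible of dimension $\lambda$. Let $\widehat Z$ be the functor of lifts of $\cA$ that lie in $Z$. It is pro-represented by $\widehat\cO_{Z,\cA}\simeq k[[z_1,\dots,z_\lambda]]$.

The action map $\Gamma\times Z\to\VV$ has surjective differential at $(1,\cA)$, so it is smooth there. Hence every lift of $\cA$ to an artinian ring $T$ has the form $\alpha\cA_T\beta^{-1}$, where $\cA_T\in\widehat Z(T)$ and $\alpha$, $\beta$ reduce to the identity. This lift and $\cA_T$ define the same deformation of $M$. So \eqref{functors} extends to
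\begin{equation}\label{chain}
\widehat Z\twoheadrightarrow\Def_{M/R}\twoheadrightarrow\Def_{A\in W}\subset\Def_{A/R},
\end{equation}
and the composite is induced by $\pi|_Z$.

We \emph{claim} that the differential of $\pi|_Z$ at $\cA$ is injective. Let $\eta\in E$ lie in its kernel, so that $I_t(\cA+\epsilon\eta)=I\cdot R[\epsilon]$, where $\epsilon^2=0$. By Lemma~\ref{flat} the module $M_\epsilon=\coker(\cA+\epsilon\eta)$ is an extension
\[
0\to M\xrightarrow{\ \epsilon\ }M_\epsilon\to M\to0 .
\]
In $M_\epsilon$ we have $\cA g=-\epsilon\eta g$ for $g\in G$. Hence the class of the extension in ${}_0\!\Ext^1_R(M,M)=\coker\mu$ is that of $\eta$, up to sign. But $M_\epsilon$ is killed by $I_t(\cA+\epsilon\eta)$, hence by $I$. So this is an extension of graded $A$-modules, and it splits by hypothesis. Thus $\eta\in E\cap\im\mu=0$, which proves the claim.

(i) By the claim, the homomorphism
\begin{equation}\label{rings}
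\widehat\cO_{\cH,(X)}\longrightarrow\widehat\cO_{Z,\cA}\simeq k[[z_1,\dots,z_\lambda]]
\end{equation}
is surjective. Hence the composite in \eqref{chain} is injective, and the two surjections in \eqref{chain} are isomorphisms. Also $\cA$ is an isolated point of its fibre in $Z$, so $\dim W\ge\dim Z=\lambda$. The opposite inequality is in Proposition~\ref{orbit}.

(ii) Since $\End_A(M)=A$, the sequence \eqref{five} shows that the tangent space ${}_0\!\Hom_R(I,A)$ of $\cH$ at $(X)$ has dimension $\lambda+e$. Together with (i), this gives (ii).

(iii) If $e=0$, the source of the surjection \eqref{rings} has embedding dimension $\lambda$, so \eqref{rings} is an isomorphism. Then all maps in \eqref{chain} are isomorphisms and $\cH$ is smooth of dimension $\lambda$ at $(X)$. Since $\overline W$ is irreducible of dimension $\lambda$, it is the component of $\cH$ through $(X)$.

The final assertions follow from Theorem~\ref{vanishing} and Remark~\ref{column}.
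\end{proof}

To apply the theorem to a general member of $W$ we do not need to control its singular locus. We only need the height of $J$, and for this a parameter count is enough.

\begin{lemma}\label{general}
A general $\cA\in\VV$ lies in $U$ and satisfies
\[
\depth_JA\ge\min\{c+1,\ n-c+1\}.
\]
\end{lemma}

\begin{proof}
Let $Q$ be the space of $t\times(t+c-1)$ matrices over $k$ whose $(i,j)$ entry vanishes for $j<i-1$, with columns numbered from $0$. Let $Q_r\subset Q$ be the locus of rank at most $t-r$.

A row vector whose first non-zero coordinate is a $1$ in position $p$ depends on $t-p$ parameters. That it annihilates a matrix in $Q$ imposes $t+c-p$ independent linear conditions, one on each column $j\ge p-1$. So $Q_1$ has codimension at least $c$. Two row vectors in reduced echelon form, with pivots $p<q$, depend on $(t-p-1)+(t-q)$ parameters and impose $(t+c-p)+(t+c-q)$ independent conditions. So $Q_2$ has codimension at least $2c+1$.

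Let $\VV'\subset\VV$ be defined by the same vanishing of entries. By \eqref{nonempty} all the other entries have non-negative degree, so evaluation at any $v\in k^{n+1}\setminus0$ maps $\VV'$ linearly onto $Q$. Hence the pairs $(\cA,v)$ with $\cA(v)\in Q_r$ have the same codimension in $\VV'\times(k^{n+1}\setminus0)$ as $Q_r$ has in $Q$. Projecting to $\VV'$, we see that a general $\cA\in\VV'$ has $\hgt I\ge c$ and $\hgt J\ge\min\{2c+1,n+1\}$. These conditions are open in $\VV$. Finally the maximal minors have positive degree by \eqref{nonempty}, so $I$ is proper and $\hgt I=c$.
\end{proof}

\begin{corollary}\label{conj}
If $n-c\ge1$, then $\dim W=\lambda_c+K_3+\dots+K_c$. If $n-c\ge2$, then $\overline W$ is a generically smooth irreducible component of $\Hi^p(\PP^n)$.
\end{corollary}

\begin{proof}
Since $c\ge2$, Lemma~\ref{general} gives $\depth_JA\ge2$, respectively $\depth_JA\ge3$, for a general $\cA$. Now apply Theorem~\ref{main}.
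\end{proof}

The same proof gives the second conclusion for $n-c=1$ if ${}_0\!\Ext^2_A(M,M)=0$ for a general $X$. Thus we recover \cite[Cors.~5.6, 5.9]{K}. By \cite[Exs.~3.3, 4.1]{K11}, neither bound on $n-c$ in Corollary~\ref{conj} can be lowered. Hence neither can the bounds on $\depth_JA$ in Theorem~\ref{main}.

Faithfulness also gives the vanishing of the cohomology of the normal sheaf, which is proved in \cite[Thm.~5.11]{K} for $\depth_JA\ge4$.

\begin{corollary}
If $\depth_JA\ge3$, then $H^i(X,\mathcal N_X(v))=0$ for $1\le i\le\dim X-2$ and all $v$.
\end{corollary}

\begin{proof}
Let $D$ be the cokernel of $A\to\Hom_R(F,M)$, and let $x$ be a form of positive degree that is regular on $R$ and $A$. By the case $d=0$ in the proof of Theorem~\ref{vanishing}, the map $A\to\Hom_R(F,M)$ stays injective modulo $x$. So $x$ is regular on $D$, and $D/xD$ is the analogous cokernel over $R/xR$. Repeating this gives $\depth D\ge\dim A$. By \eqref{four}, $\Ext^1_R(M,M)$ then has depth at least $\dim A-1=\dim X$. By \eqref{five} and Theorem~\ref{vanishing} this module is $\Hom_R(I,A)$, whose associated sheaf is $\mathcal N_X$.
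\end{proof}

\begin{remark}\label{hensel}
In Theorem~\ref{main}(iii) the map $\pi|_Z$ is \'etale at $\cA$, since \eqref{rings} is an isomorphism. So every deformation of $X$ over a noetherian henselian local $k$-algebra with residue field $k$ is given by a lift of $\cA$.

This does not extend to all local rings essentially of finite type, as \cite[Def.~2.6]{K} would require. Suppose $\operatorname{char}k\ne2$ and let $T=k[u,v]_{(u-1,v-1)}$. Let $Y\subset\PP^2_T$ be the smooth conic $x^2=uy^2+vz^2$, and let $X_T\subset\PP^5_T$ be the Segre image of $Y\times\PP^1$. Its homogeneous coordinate ring is $T$-flat. The closed fibre is the quartic scroll with matrix
\[
\begin{pmatrix}x_0&x_1&x_3&x_4\\x_1&x_2&x_4&x_5\end{pmatrix}
\]
in suitable coordinates. Here $\depth_JA=3$, so $\Ext^i_A(M,M)=0$ for $i=1,2$. If $X_T$ came from a lift of this matrix, the four linear forms in the first row would have a common zero over $k(u,v)$. This would give a $k(u,v)$-point of $X_T$, and hence of $Y$. But $Y$ has no such point: for non-zero polynomials $x,y,z$, the leading monomials of $x^2$, $uy^2$ and $vz^2$ have pairwise distinct exponents modulo $2$, so they cannot cancel.
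\end{remark}

\begin{remark}
The proofs in Sections 4 and 5 also apply when $R$ is any graded Cohen--Macaulay quotient of a polynomial ring, with $\dim R=n+1$. One replaces $\PP^n$ by $\Proj(R)$, replaces $k^{n+1}$ in Lemma~\ref{general} by the affine cone, and keeps the definition $\rho(v)=\dim R_v$. No smoothness of $\Proj(R)$ is needed.
\end{remark}

\end{document}
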